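\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[title]{appendix}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator*{\essinf}{ess\,inf}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jx}{\langle\xi\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\allowdisplaybreaks

\begin{document}
\title{\bf Pathwise Unique Continuation and Lipschitz Stability\\ for Stochastic Wave Equations}
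\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear stochastic wave equations with bounded measurable adapted coefficients and a noise that is non-degenerate in the velocity. We prove that, along almost every path, the energy in an open set at any time controls the energy in a relatively compact subset at all earlier times. The inequality is linear and needs no boundary data, geometric condition or a priori bound. Its random constant has a polynomial tail, uniformly over all solutions. In particular, the support of a solution almost surely never shrinks. This makes the unique continuation theorem of Liao and L\"u pathwise and quantitative, and removes its convexity and time regularity hypotheses.

The result is geometrically sharp. In dimension $n\ge2$, the support can advance at any prescribed speed in $[0,1)$ with probability arbitrarily close to one. For $n=1$ it advances at speed one. Consequently we determine, in every dimension, exactly which conormal directions have the pathwise unique continuation property.
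\end{abstract}

\section{Introduction}

For a stochastic partial differential equation, the unique continuation property (UCP) has two meanings. In the usual one, the solution is assumed to vanish in a region with probability one. In the \emph{pathwise} one, a single realization is seen to vanish there, and the conclusion concerns that realization. The second property is stronger. It cannot be derived from the first by multiplying the solution by the indicator of the event of vanishing, since that event depends on the future and the product is not adapted. This paper treats the pathwise problem for wave equations with velocity noise.

Let $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\ge0},\dbP)$ satisfy the usual conditions, and let $W$ be a real $\{\mathcal F_t\}$-Brownian motion. Given $T>0$ and a domain $G\subset\R^n$, consider
\begin{equation}\label{eq}
du_t-\Delta u\,dt=(a_1u_t+\bm a_2\cdot\nabla u+a_3u)\,dt+(b_1u_t+b_2u)\,dW(t)\quad\text{in }(0,T)\times G.
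\end{equation}
The coefficients are real and progressively measurable, jointly with $x$. We always assume that, for each $G'\Subset G$, they are almost surely essentially bounded on $(0,T)\times G'$.

\begin{definition}
A solution of \eqref{eq} is a real adapted process $u$ with paths in $C([0,T];H^1_{loc}(G))\cap C^1([0,T];L^2_{loc}(G))$ that satisfies \eqref{eq} in the It\^o sense when tested against any element of $C_c^\infty(G)$.
\end{definition}

No moment condition or boundary condition is imposed. For open $O\Subset G$ we write
\[
E(t;O)=\Big(\int_O\big(u^2+u_t^2+|\nabla u|^2\big)(t,x)\,dx\Big)^{1/2},\qquad
\Sigma(t)=\supp u(t)\cup\supp u_t(t)\subset G .
\]
Both objects are random.

Let $Q_0\subset(0,T)\times G$ be an open neighborhood of $(t_0,x_0)$, and let $\rho(t_0,x_0)=0$. Liao and L\"u \cite[Theorem 2.1]{LL} proved the following. Suppose that the coefficients are uniformly bounded, that $b_1,b_2$ are Lipschitz in time, and that $|b_1|\ge c_1>0$ on $Q_0$. Suppose also that $\rho\in C^2$ and that, at $(t_0,x_0)$,
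\begin{equation}\label{LLcond}
\rho_t>0\qquad\text{and}\qquad
\begin{pmatrix}\rho_{tt}-\varrho&-\nabla\rho_t^\top\\-\nabla\rho_t&\varrho I+\nabla^2\rho\end{pmatrix}\ge0\quad\text{for some }\varrho .
\end{equation}
Then a square integrable solution that vanishes on $Q_0\cap\{\rho>0\}$ with probability one vanishes near $(t_0,x_0)$. This covers characteristic surfaces, across which deterministic uniqueness fails \cite[Theorem 5.2.1]{H1}. How far \eqref{LLcond} can be relaxed is raised as a problem in \cite[Remark 2.1]{LL}. We obtain three results.

\smallskip
1. {\bf Pathwise Lipschitz stability} (Theorem \ref{T1}). If $G_0\Subset G_1\Subset G$, then almost surely $E(s;G_0)\le\mathcal C(\omega)E(t;G_1)$ for all $s\le t$. Hence the pathwise UCP holds across every surface with $\rho_t>0$.

\smallskip
2. {\bf Monotonicity of the support} (Theorem \ref{T2}). Under a weaker, non-uniform condition on $b_1$, the set $\Sigma(t)$ is almost surely nondecreasing in $t$. For $n=1$ it expands at speed one.

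\smallskip
3. {\bf The exact range of directions} (Theorems \ref{T3} and \ref{T4}). For $n\ge2$, a conormal direction has the pathwise UCP if and only if $\rho_t>0$ or $\rho_t<-|\nabla\rho|$. For $n=1$ the condition is $\rho_t\ne-|\nabla\rho|$.

\smallskip
For deterministic waves with general lower order terms, uniqueness across a timelike surface is governed by H\"ormander's pseudo-convexity; see \cite{H1,LaLe}. Counterexamples in its absence go back to Kumano-go \cite{Ku} and Alinhac and Baouendi \cite{AB}, and recent ones with real potentials appear in \cite{LLZ}. Carleman estimates for stochastic waves were introduced by Zhang \cite{Z08}. They were developed for observation and inverse problems in \cite{Lu13,LZ15} and for local continuation in \cite{LY}. These estimates, like that of \cite{LL}, are inequalities between expectations. For parabolic equations, backward uniqueness has been studied by logarithmic and pathwise methods in \cite{BN,BR}.

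Our main tool is a Carleman estimate that holds path by path outside an exponentially unlikely event (Theorem \ref{T-Car}). That the quadratic variation of $u_t$ helps continuation toward the past is the observation of \cite{LL}. We combine it with a reduction to a first order system in the manner of Calder\'on \cite{Ca}; see \cite{LiuZ} for a stochastic version of that method. We then correct the logarithm of the weighted energy by a function of the normalized solution. This device belongs to the theory of Lyapunov exponents \cite{Kh}, and Lyapunov functionals for normalized solutions of linear parabolic equations are used in \cite{HR,HPRY}. The a priori bound is removed by an iteration over nested domains, as in elliptic regularity theory \cite{GG}. The counterexample adapts to It\^o equations the classical scheme of gluing solutions where one dominates the next \cite{H1,Ku,AB}.

Section \ref{S2} states the results and Section \ref{S3} proves the Carleman estimate. Sections \ref{S4}--\ref{S7} contain the proofs of the four theorems. The appendices deal with degenerate noise and with finite speed of propagation.

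\section{The main results}\label{S2}

\begin{assumption}\label{A1}
There is a constant $L\ge1$ such that, almost everywhere in $(0,T)\times G\times\Omega$,
\[
|a_1|+|\bm a_2|+|a_3|+|b_1|+|b_2|\le L,\qquad |b_1|\ge 1/L .
\]
\end{assumption}

\begin{theorem}\label{T1}
Let Assumption \ref{A1} hold, and let $G_0\Subset G_1\Subset G$ be open. There is $p>0$, depending only on $n,T,L,G_0,G_1$, with the following property. For every solution of \eqref{eq} there is a random variable $\mathcal C$ such that $\dbP(\mathcal C>R)\le4R^{-p}$ for all $R\ge1$ and, almost surely,
\begin{equation}\label{Lip}
E(s;G_0)\le\mathcal C\,E(t;G_1)\qquad\text{for all }0\le s\le t\le T .
\end{equation}
\end{theorem}

\begin{corollary}\label{C1}
Suppose that the bounds of Assumption \ref{A1} hold on $Q_0\times\Omega$. Let $\rho\in C^1$ satisfy $\rho(t_0,x_0)=0$ and $\rho_t(t_0,x_0)>0$. There is a deterministic neighborhood $Q_1$ of $(t_0,x_0)$ such that, for every solution and almost every $\omega$,
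\[
u(\cdot,\cdot,\omega)=0\text{ on }Q_0\cap\{\rho>0\}\quad\Longrightarrow\quad u(\cdot,\cdot,\omega)=0\text{ on }Q_1 .
\]
\end{corollary}

\begin{remark}
Corollary \ref{C1} contains \cite[Theorem 2.1 and Corollary 2.1]{LL}. In \eqref{Lip}, the time $t-s$ may be much longer than the diameter of $G_1$. A deterministic wave can leave $G_1$ entirely in such a time.
\end{remark}

\begin{remark}
Since the coefficients are only measurable, Theorem \ref{T1} applies to the difference of two solutions of
$du_t-\Delta u\,dt=f(u,u_t,\nabla u)dt+g(u,u_t)dW$,
where $f,g$ are $C^1$ with bounded derivatives and $\inf|\partial g/\partial u_t|>0$.

The theorem also gives moment inequalities. Choose $R$ with $4R^{-p}=1/2$, and apply it on $[s,T]$ under $\dbP(\cdot\,|A)$ for $A\in\mathcal F_s$. We get $\dbP\big(E(s;G_0)\le R\,E(t;G_1)\,|\,\mathcal F_s\big)\ge1/2$. Hence $\dbE[E(s;G_0)^r]\le2R^r\,\dbE[E(t;G_1)^r]$ for all $r>0$ and $s\le t$.
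\end{remark}

The qualitative conclusion needs no bound that is uniform in $\omega$.

\begin{assumption}\label{A2}
For every open $G'\Subset G$, we have $\essinf_{x\in G'}|b_1(t,x,\omega)|>0$ for almost every $(t,\omega)$.
\end{assumption}

\begin{theorem}\label{T2}
Under Assumption \ref{A2}, every solution of \eqref{eq} satisfies, almost surely,
\[
\Sigma(s)\subset\Sigma(t)\qquad\text{for all }0\le s\le t\le T .
\]
If $n=1$, then moreover $\{x\in G\mid\dist(x,\Sigma(s))\le t-s\}\subset\Sigma(t)$ for all such $s,t$.
\end{theorem}

\begin{remark}
On $[0,\infty)\times\R^n$, almost every path that vanishes in a forward cone therefore vanishes identically. This is a pathwise form of \cite[Theorem 2.4]{LL}. Appendix \ref{AppA} shows that Assumption \ref{A2} cannot be replaced by ``$b_1\neq0$ almost everywhere'', nor by non-degeneracy of $b_2$.
\end{remark}

In higher dimensions no positive speed of expansion can be guaranteed, even for constant noise coefficients.

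\begin{theorem}\label{T3}
Let $n\ge2$, $G=\R^n$, $c\in[0,1)$ and $\e>0$. There are real progressively measurable $a_1,a_3$ with $|a_1|+|a_3|\le\e$, and a solution of
\begin{equation}\label{ceq}
du_t-\Delta u\,dt=(a_1u_t+a_3u)\,dt+u_t\,dW(t)
\end{equation}
with deterministic initial data, such that
\[
\dbP\big(\Sigma(t)=\{x\mid x_1\le ct\}\text{ for all }t\in[0,T]\big)\ge1-\e .
\]
\end{theorem}

We say that $(\tau,\xi)\in\R^{1+n}\setminus\{0\}$ \emph{has the pathwise UCP} if the following is true. Take any solution of any equation satisfying Assumption \ref{A1}, any $(t_0,x_0)$ and $Q_0$, and any $\rho\in C^1$ with $\rho=0$ and $(\rho_t,\nabla\rho)=(\tau,\xi)$ at $(t_0,x_0)$. Then almost every path that vanishes on $Q_0\cap\{\rho>0\}$ vanishes in some neighborhood of $(t_0,x_0)$.

\begin{theorem}\label{T4}
If $n\ge2$, then $(\tau,\xi)$ has the pathwise UCP if and only if $\tau>0$ or $\tau<-|\xi|$. If $n=1$, it has the pathwise UCP if and only if $\tau\ne-|\xi|$.
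\end{theorem}

\begin{remark}
The range $\tau<-|\xi|$ is ordinary forward uniqueness. Apart from it, for $n\ge2$, the first condition in \eqref{LLcond} is exactly the right condition on the direction. Theorem \ref{T4} concerns the pathwise property: for $-|\xi|<\tau\le0$ it makes no assertion about solutions that vanish on $\{\rho>0\}$ with probability one.
\end{remark}

\section{A pathwise Carleman estimate}\label{S3}

Fix constants $(C_\alpha)$ indexed by multi-indices. Let $N\ge2$, and let $\psi\in C^\infty(\R^n;\R)$ satisfy
\begin{equation}\label{psi}
|\partial^\alpha\psi|\le C_\alpha N^{|\alpha|}\qquad(|\alpha|\ge1).
\end{equation}
It will be essential that all constants grow at most polynomially in $N$. For $\la\ge1$ put
\[
\theta=e^{\la\psi},\qquad h=1/\la,\qquad K=1+\|\nabla\psi\|_\infty^2 .
\]
Set $\varsigma=1$ if $n=1$ and $\psi'\equiv1$, and $\varsigma=0$ otherwise. Norms without a subscript are $L^2(\R^n)$ norms or the corresponding operator norms.

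\paragraph{The first order system.}
Let $S^k$ be the class of scalar or matrix symbols with $|\partial_x^\alpha\partial_\xi^{\alpha'}p|\le C_{\alpha\alpha'}\jx^{k-|\alpha'|}$, where $\jx=(1+|\xi|^2)^{1/2}$. Let $\Op(p)=p^w(x,hD)$ be the Weyl quantization. It maps $H^s$ to $H^{s-k}$, and its formal adjoint is $\Op(p^*)$. We use the following standard facts; see \cite[Sections 18.5--18.6]{H3} and \cite[Chapters 4 and 9]{Zw}. In them, $[\,\cdot\,]$ is a continuous seminorm on the relevant symbol class, independent of $h\in(0,1]$.
\begin{itemize}
\item[(P1)] If $p\in S^0$, then $\|\Op(p)\|\le[p]$.
\item[(P2)] If $p_i\in S^{k_i}$ and $k_1+k_2\le1$, then $\|\Op(p_1)\Op(p_2)-\Op(p_1p_2)\|\le h[p_1][p_2]$.
\item[(P3)] If $p\in S^0$ is Hermitian and nonnegative, then $\Op(p)\ge-h[p]$.
\end{itemize}
We have $\theta\Delta\theta^{-1}=\la^2\Op(m)$, where $m=|\nabla\psi|^2-|\xi|^2-2i\,\xi\cdot\nabla\psi$. On $\mathcal H=L^2(\R^n;\mathbb C^2)$ define
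\[
A=\begin{pmatrix}0&\langle hD\rangle\\ \Op(m)\langle hD\rangle^{-1}&0\end{pmatrix},\qquad\text{with domain }H^1(\R^n;\mathbb C^2).
\]
The next lemma extracts a component $\Pi U$ of the state that cannot decay quickly and that receives all of the noise.

\begin{lemma}\label{L-Pi}
Let $0<2\delta\le\mu\le1$. There is $q_0$, depending only on $n,\mu,(C_\alpha)$, such that the following holds for $\la\ge B:=(N/\delta)^{q_0}$. There is an operator $\Pi$ on $\mathcal H$ with
\[
\|\Pi\|\le B,\qquad \Pi(0,z)=(z,0)\quad(z\in L^2),
\]
for which the quadratic forms $g(U)=\Re\langle AU,U\rangle$ and $g_\Pi(U)=\Re\langle\Pi AU,\Pi U\rangle$ extend continuously from $H^1$ to $\mathcal H$. For $U=(U_1,U_2)$ with $\|U\|=1$:
\begin{itemize}
\item[(a)] $|g(U)|\le K$;
\item[(b)] $g_\Pi(U)\ge(\varsigma-\mu)\|\Pi U\|^2-Bh\|\Pi U\|$;
\item[(c)] if $\|\Pi U\|\le1/B$, then $g(U)\le-\mu+2\delta$ and $\|U_2\|\ge\mu/(4\sqrt K)$.
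\end{itemize}
\end{lemma}

\begin{proof}
In this proof, $B'$ and the constants in $O(\cdot)$ are bounded by powers of $N/\delta$, with exponents depending only on $n,\mu,(C_\alpha)$. The exponent $q_0$ is chosen last.

\emph{Step 1: a decomposition of $m$.} Define $r,j\ge0$ by
\[
r^2=\tfrac12(|m|+\Re m),\qquad j^2=\tfrac12(|m|-\Re m).
\]
Then $4r^2j^2=(\Im m)^2$. Also $r\le|\nabla\psi|$, since $|m|\le|\nabla\psi|^2+|\xi|^2$. Take a smooth function $0\le\vartheta\le1$ that equals $1$ on $[0,\mu-\delta]$, vanishes on $[\mu-\delta/2,\infty)$, and has $k$th derivative at most $C_k\delta^{-k}$. Set
\[
\gamma=\vartheta(r)\sqrt{(\mu^2-r^2)_+},\quad
\tilde r=\sqrt{r^2+\gamma^2},\quad
\kappa=\tilde r+\frac{i\Im m}{2\tilde r},\quad
\beta=\frac{\gamma}{\tilde r}\sqrt{\tilde r^2+j^2}.
\]
We have $\mu-\delta\le\tilde r\le K$ everywhere, $\tilde r\le\mu$ when $r\le\mu$, and $\tilde r=r$ when $r\ge\mu$. Moreover $\Im\kappa^2=\Im m$ and $\Re(\kappa^2-m)=(\tilde r^2-r^2)(1+j^2/\tilde r^2)$. Thus
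\begin{equation}\label{m}
m=\kappa^2-\beta^2 .
\end{equation}
Let $d$ be a smooth function of $r$, increasing from $0$ for $r\le\mu-\delta/2$ to $K$ for $r\ge\mu$, with $k$th derivative at most $C_kK\delta^{-k}$. Then $d\beta=0$.

We claim that $\tilde r,d\in S^0$ and $\kappa,\beta\in S^1$, with each seminorm bounded by a power of $N/\delta$. Where $|m|\le\mu^2/4$, we have $|\xi|^2\le K$, $\tilde r=\mu$, $d=0$ and $\beta=(\kappa^2-m)^{1/2}\ge\mu/2$, so the bounds hold there. Where $|m|\ge\mu^2/8$, we have $|m|\ge\jx^2/B'$, so $|m|$ and $j^2$ obey $S^2$ bounds. In this region $r^2$ obeys $S^0$ bounds. This is clear for $|\xi|^2\le2K$. For $|\xi|^2\ge2K$ it follows from $r^2=(\Im m)^2/(4j^2)$ and $j^2\ge|\xi|^2/2$. Finally, $\gamma,\tilde r,d$ are smooth functions of $r^2$, and $\tilde r^2+j^2\ge|m|$. The chain rule proves the claim.

\emph{Step 2: proof of (a) and (b).} Put
\[
\mathfrak a=\begin{pmatrix}0&\jx\\ m/\jx&0\end{pmatrix},\qquad
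\pi=\begin{pmatrix}\kappa/\jx&1\\ \beta/\jx&0\end{pmatrix},\qquad
\mathfrak b=\begin{pmatrix}\kappa&-\beta\\ \beta&d-\kappa\end{pmatrix},
\]
and $\Pi=\Op(\pi)$. Then $\pi\in S^0$ and $\Pi(0,z)=(z,0)$. By \eqref{m} and $d\beta=0$, we have $\pi\mathfrak a=\mathfrak b\pi$. So (P1) and (P2) give, in operator norm,
\begin{equation}\label{inter}
A=\Op(\mathfrak a)+O(h),\qquad \Pi A=\Op(\mathfrak b)\Pi+O(h).
\end{equation}
The Hermitian parts $\Re\mathfrak a$ and $\Re\mathfrak b$ belong to $S^0$, so both quadratic forms extend to $\mathcal H$. Since
\[
\big|m+\jx^2\big|=\big|1+|\nabla\psi|^2-2i\xi\cdot\nabla\psi\big|\le K\jx,
\]
the matrix $\Re\mathfrak a$ has norm at most $K/2$, and (P3) gives (a). Next, $\Re\mathfrak b=\operatorname{diag}(\tilde r,d-\tilde r)\ge-\mu$. If $\varsigma=1$, then $r=\tilde r=1$ and $d=2$, so $\Re\mathfrak b=I$. Now (P3) and \eqref{inter} give (b).

\emph{Step 3: proof of (c).} For $V=(\jx\nu,p)\in\mathbb C^2$ we have $\pi V=(p+\kappa\nu,\beta\nu)$. Substituting $p=-\kappa\nu+O(|\pi V|)$ and using \eqref{m}, we find
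\begin{align*}
\Re\langle\mathfrak aV,V\rangle=\Re\big((m+\jx^2)\nu\bar p\big)
&=-\tilde r\big(|\kappa|^2+\jx^2-\beta^2\big)|\nu|^2+O(|V||\pi V|)\\
&=-\tilde r|V|^2+O(|V||\pi V|).
\end{align*}
Hence $\Re\mathfrak a\le(-\mu+\frac32\delta)I+B'\pi^*\pi$. Also, since $|\kappa|\ge\mu/2$,
\[
\jx^2\le|m|+K\le5K\mu^{-2}(|\kappa|^2+\beta^2).
\]
As $(|\kappa|^2+\beta^2)|\nu|^2\le2|p|^2+2|\pi V|^2$, this yields $|V|^2\le11K\mu^{-2}(|p|^2+|\pi V|^2)$. Apply (P2) and (P3) to these two matrix inequalities. For $\|U\|=1$ we obtain
\[
g(U)\le-\mu+\tfrac32\delta+B'\|\Pi U\|^2+B'h,\qquad
\|U_2\|^2\ge\frac{\mu^2}{11K}-\|\Pi U\|^2-B'h .
\]
These imply (c) when $q_0$ is large.
\end{proof}

\paragraph{The estimate.}
Let $w$ be adapted, with paths in $C([0,T];H^1(\R^n))\cap C^1([0,T];L^2(\R^n))$, and suppose that
\[
dw_t-\Delta w\,dt=F\,dt+Z\,dW(t).
\]
Here $F,Z$ are progressively measurable with paths in $L^2(0,T;L^2(\R^n))$, and $w,F,Z$ are supported in a fixed compact subset of $\R^n$. Put
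\[
v=\theta w,\qquad S(t)=\big(\|v_t\|^2+\|\nabla v\|^2+\la^2\|v\|^2\big)^{1/2},
\]
and define the random sets of regular and degenerate times
\[
\mathcal R=\{t\mid S>0,\ \|\theta F\|+\|\theta Z\|\le NS\},\qquad
\mathcal D=\{t\mid\|\theta Z\|<N^{-1}\|v_t\|-N\|v\|\}.
\]
Call $[s,t]\subset[0,T]$ \emph{admissible} if $S>0$ on $[s,t]$ and almost every point of $[s,t]$ lies in $\mathcal R$.

\begin{theorem}\label{T-Car}
Let $\e\in(0,1)$. There is $q\ge1$, depending only on $n,T,\e,(C_\alpha)$, with the following property. For each $\la\ge N^q$, outside an event of probability at most $2\exp(-\la N^{-q})$, every admissible interval $[s,t]$ satisfies
\begin{equation}\label{Car}
S(t)\ge S(s)\exp\Big\{\la\Big(\varsigma(t-s)-\e-2K\,\big|\mathcal D\cap[s,t]\big|\Big)\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
We write $C_N$ for constants bounded by a power of $N$, with an exponent depending only on $n,T,\e,(C_\alpha)$. The exponent $q$ is chosen last.

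\emph{Step 1: the corrector.} Set
\[
\mu=\frac{\e}{3T+3},\qquad H=\frac{16NK}{\mu},\qquad y_1=\frac{2HN^2}{\mu},\qquad\delta=\frac{\mu}{4Hy_1}.
\]
Take $\Pi$ and $B$ from Lemma \ref{L-Pi}. Then $H,y_1,B\le C_N$. Choose $f\in C^2([0,\infty))$ with $f(0)=0$ and
\begin{equation}\label{f}
\begin{gathered}
f'=H^2y\ \text{ on }[0,1/H],\qquad yf'\ge1\ \text{ on }[1/H,y_1],\qquad yf'=1\ \text{ on }[y_1,\infty),\\
0\le f'\le2H,\qquad -\mu N^{-2}\le f''\le f'/y\le H^2 .
\end{gathered}
\end{equation}
To obtain $f'$, start from $\min\{H^2y,\max\{2H-\mu N^{-2}y,\,1/y\}\}$. This function has two corners, both in $(1/H,y_1)$. Round off the first concavely and the second convexly. The function $\tilde f$ defined by $\tilde f(y^2)=f(y)$ is $C^2$ and linear near $0$, and
\begin{equation}\label{tf}
2y\tilde f'(y^2)=f'(y),\qquad 4y^2\tilde f''(y^2)=f''(y)-f'(y)/y\le0 .
\end{equation}

\emph{Step 2: It\^o's formula.} The process $U=(\la\langle hD\rangle v,v_t)$ has $\|U\|=S$ and solves
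\[
dU=\big(\la AU+(0,\theta F)\big)dt+(0,\theta Z)\,dW .
\]
It\^o's formula holds for $\|U\|^2$ and $\|\Pi U\|^2$, with the terms containing $A$ read as $2\la g(U)$ and $2\la g_\Pi(U)$. To see this, apply it to $J_lU$, where $J_l$ is the Fourier truncation to frequencies at most $l$, and let $l\to\infty$. The operator $A$ is a Fourier multiplier plus a bounded operator, so $[J_l,A]\to0$ boundedly and strongly.

At times when $S>0$, write $\hat U=U/S$ and $\hat Z=(0,\theta Z)/S$, and set
\begin{gather*}
X=\|\Pi\hat U\|,\qquad Y=\sqrt\la\,X,\qquad z=\|\hat Z\|=\|\Pi\hat Z\|,\qquad k=\varsigma-\mu-g(\hat U),\\
\sigma_1=\Re\langle\hat Z,\hat U\rangle,\qquad\sigma_2=\Re\langle\Pi\hat Z,\Pi\hat U\rangle .
\end{gather*}
On $\mathcal R$ we have $X\le B$, $|\sigma_1|\le z\le N$, $|\sigma_2|\le zX$ and $k\le2K$. There,
\begin{align*}
S^{-2}d\|U\|^2&=D_1\,dt+2\sigma_1dW,& |D_1-2\la g(\hat U)|&\le C_N,\\
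S^{-2}d\|\Pi U\|^2&=D_2\,dt+2\sigma_2dW,& D_2&\ge2\la(\varsigma-\mu)X^2+z^2-C_NX,
\end{align*}
where the last bound uses Lemma \ref{L-Pi}(b). The quotient rule gives $d(X^2)=D\,dt+2\sigma\,dW$, with $\sigma=\sigma_2-\sigma_1X^2$ and $D=D_2-X^2D_1-4\sigma_1\sigma$. Thus
\begin{equation}\label{D}
D\ge2kY^2+z^2-C_NX,\qquad \sigma^2\le X^2(z^2+C_NX).
\end{equation}
The factor $X$ in the error terms is what allows them to be absorbed below.

Define
\[
\Phi=\log S+f(Y)=\log S+\tilde f(\la X^2).
\]
On $\mathcal R$ its drift $\Gamma$ is at least $\la g(\hat U)-C_N+\la\tilde f'D+2\la^2\tilde f''\sigma^2$. By \eqref{f} and \eqref{tf},
\[
X\big(\tilde f'+2Y^2|\tilde f''|\big)\le\la^{-1/2}\big(f'(Y)+Y|f''(Y)|\big)\le C_N\la^{-1/2}.
\]
Since $\tilde f'\ge0\ge\tilde f''$, we deduce from \eqref{D} that
\begin{equation}\label{Gamma}
\la^{-1}\Gamma\ge\varsigma-\mu+I-C_N\la^{-1/2},\qquad I:=\big(Yf'(Y)-1\big)k+\tfrac12f''(Y)z^2 .
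\end{equation}

\emph{Step 3: the drift.} We take $q$ so large that $C_N\la^{-1/2}\le\mu/2$ in \eqref{Gamma}, that $y_1\la^{-1/2}\le1/B$, and that $N/\la\le\mu/(8N\sqrt K)$. Note that $\frac12f''z^2\ge-\mu/2$ on $\mathcal R$. There are three cases.
\begin{itemize}
\item If $Y\ge y_1$, then $Yf'=1$, so $I\ge-\mu/2$.
\item If $1/H\le Y\le y_1$, then $X\le1/B$, and Lemma \ref{L-Pi}(c) gives $k\ge-2\delta$. Since $0\le Yf'-1\le2Hy_1$, we get $I\ge-3\mu/2$.
\item If $Y\le1/H$, then $-1\le Yf'-1\le0$, so $I\ge-2K+\frac12H^2z^2$. Outside $\mathcal D$, Lemma \ref{L-Pi}(c) gives
\[
z\ge\frac{\mu}{4N\sqrt K}-\frac N\la\ge\frac{\mu}{8N\sqrt K},
\]
and then $I\ge0$ by the choice of $H$.
\end{itemize}
In all cases,
\begin{equation}\label{drift}
\Gamma\ge\la\big(\varsigma-3\mu-2K\mathbf 1_{\mathcal D}\big)\qquad\text{on }\mathcal R .
\end{equation}

\emph{Step 4: the martingale.} Put
\[
M(t)=\int_0^t\mathbf 1_{\mathcal R}\big(\sigma_1+2\la\tilde f'(Y^2)\sigma\big)\,dW .
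\]
Almost surely, every admissible interval satisfies
\begin{equation}\label{incr}
\Phi(t)-\Phi(s)=\int_s^t\Gamma\,dr+M(t)-M(s).
\end{equation}
Indeed, for each integer $l$ we may apply It\^o's formula to a $C^2$ function of $(\|U\|^2,\|\Pi U\|^2)$ that equals $\Phi$ when $S>1/l$. The local property of the stochastic integral then gives \eqref{incr} for admissible intervals with rational endpoints. Continuity gives the general case.

Since $2\la\tilde f'X=\sqrt\la f'$ and $|\sigma|\le C_NX$, the integrand of $M$ is bounded by $C_N\sqrt\la$. The exponential martingale inequality gives, for large $q$,
\[
\dbP\Big(\max_{[0,T]}|M|\ge\mu\la\Big)\le2\exp\Big(-\frac{\mu^2\la}{2TC_N^2}\Big)\le2\exp(-\la N^{-q}).
\]
Finally, $0\le f(Y)\le2HB\sqrt\la\le\mu\la$ for large $q$. Outside the event above, \eqref{drift} and \eqref{incr} therefore yield
\[
\log S(t)-\log S(s)\ge\la\big(\varsigma(t-s)-3\mu T-3\mu-2K|\mathcal D\cap[s,t]|\big).
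\]
This is \eqref{Car}.
\end{proof}

\section{Proof of Theorem \ref{T1} and Corollary \ref{C1}}\label{S4}

Let $u$ solve \eqref{eq}, let $O\Subset G$ be open, and let $\chi\in C_c^\infty(O;[0,1])$. We use the notation of Section \ref{S3} with $w=\chi u$, and put
\[
S_\chi(t)=\big\|\theta\,(|u(t)|+|\nabla u(t)|)\big\|_{L^2(\supp\nabla\chi)} .
\]
For $L\ge1$, let $\Omega_L$ be the event on which $|a_1|+|\bm a_2|+|a_3|+|b_1|+|b_2|\le L$ almost everywhere in $(0,T)\times O$ and
\[
\Big|\Big\{t\in[0,T]\ \Big|\ \essinf_O|b_1(t,\cdot)|<1/L\Big\}\Big|\le\frac{\e}{2K}.
\]

\begin{lemma}\label{L-loc}
Suppose that \eqref{psi} holds and that $N\ge C(n)L(\sqrt K+\|\chi\|_{C^2})$, with $C(n)$ sufficiently large. Let $\la\ge N^q$. On $\Omega_L$, apart from an event of probability at most $2\exp(-\la N^{-q})$,
\begin{equation}\label{loc}
S(s)\le e^{2\e\la}\max\Big\{e^{-\la\varsigma(t-s)}S(t),\ \max_{[s,t]}S_\chi\Big\}\qquad\text{for all }0\le s\le t\le T .
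\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1} from Lemma \ref{L-loc}]
Take $O=G_1$ and $\e=1/4$. Then $\dbP(\Omega_L)=1$. Let $d_0=\dist(G_0,\R^n\setminus G_1)$, and for $j\ge1$ set
\[
O_j=\Big\{x\ \Big|\ \dist(x,G_0)<\frac{j\,d_0}{j+1}\Big\},\qquad M_j(t)=\max_{0\le s\le t}E(s;O_j).
\]
The gap between $O_j$ and $\R^n\setminus O_{j+1}$ is at least $d_0/(6j^2)$. So there are $\psi_j,\chi_j\in C_c^\infty(O_{j+1};[0,1])$ with
\[
\psi_j=\chi_j=1\text{ on }O_j,\qquad\psi_j=0\text{ on }\supp\nabla\chi_j,\qquad
|\partial^\alpha\psi_j|+|\partial^\alpha\chi_j|\le C_\alpha j^{2|\alpha|},
\]
where $C_\alpha$ does not depend on $j$. Lemma \ref{L-loc} applies to $(\psi_j,\chi_j)$ with $N=N_j=N_1j^4$, where $N_1$ is large and depends only on $n,L,G_0,G_1$. The exponent $q$ does not depend on $j$. For this pair,
\[
S(s)\ge e^\la E(s;O_j),\qquad S(t)\le C\la j^2e^\la E(t;G_1),\qquad S_\chi\le2E(\cdot\,;O_{j+1}).
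\]
Let $\la\ge N_j^q$, and enlarge $N_1$ if necessary. Outside an event of probability at most $2\exp(-\la N_j^{-q})$, \eqref{loc} gives
\begin{equation}\label{step}
M_j(t)\le\max\big\{e^\la E(t;G_1),\ e^{-\la/4}M_{j+1}(t)\big\}\qquad\text{for all }t\in[0,T].
\end{equation}

Let $\ell\ge1$, and use \eqref{step} with $\la=\la_j=\ell jN_j^q$. These inequalities all hold outside an event of probability at most $2\sum_{j\ge1}e^{-\ell j}\le4e^{-\ell}$. Since $\la_j$ is a constant multiple of $\ell j^{4q+1}$,
\[
\sup_{j\ge1}\Big(\la_j-\frac14\sum_{i<j}\la_i\Big)=C_*\ell
\]
with $C_*\in(0,\infty)$ independent of $\ell$. Iterating $J$ times, we obtain
\[
M_1(t)\le\max\Big\{e^{C_*\ell}E(t;G_1),\ e^{-(\la_1+\dots+\la_J)/4}\max_{[0,T]}E(\cdot\,;G_1)\Big\}.
\]
The last maximum is almost surely finite, so the second entry tends to $0$ as $J\to\infty$.

Let $\mathcal C$ be the least constant for which \eqref{Lip} holds. It is measurable, by continuity in $s$ and $t$. We have shown that $\dbP(\mathcal C>e^{C_*\ell})\le4e^{-\ell}$ for $\ell\ge1$, and this bound is trivial for $0\le\ell<1$. The theorem follows with $p=1/C_*$.
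\end{proof}

\begin{proof}[Proof of Lemma \ref{L-loc}]
For $w=\chi u$ we have $Z=b_1w_t+b_2w$ and
\[
F=a_1w_t+\bm a_2\cdot\nabla w+a_3w-(\bm a_2\cdot\nabla\chi+\Delta\chi)u-2\nabla\chi\cdot\nabla u .
\]
Also $\theta w_t=v_t$ and $\|\theta\nabla w\|=\|\nabla v-\la v\nabla\psi\|\le\sqrt KS$. On $\Omega_L$, therefore, almost every time at which $S>S_\chi$ belongs to $\mathcal R$, and $2K|\mathcal D|\le\e$.

Discard the exceptional event of Theorem \ref{T-Car}. Suppose that $S(s)>e^{2\e\la}\max_{[s,t]}S_\chi$, and choose $\Lambda$ with $\max_{[s,t]}S_\chi<\Lambda<e^{-2\e\la}S(s)$. If $S$ first reached $\Lambda$ at some $t'\in(s,t]$, then $[s,t']$ would be admissible. Then \eqref{Car} would give $S(t')\ge e^{-2\e\la}S(s)>\Lambda$, which is absurd. So $[s,t]$ is admissible, and \eqref{Car} gives \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Choose $\eta>0$ and then $r>0$ such that $[t_0-\eta,t_0+\eta]\times B(x_0,3r)\subset Q_0$ and $\rho(t_0+\eta,\cdot)>0$ on $B(x_0,3r)$. A path that vanishes on $Q_0\cap\{\rho>0\}$ has $E(t_0+\eta;B(x_0,2r))=0$. Theorem \ref{T1}, applied on this cylinder, gives the claim with $Q_1=(t_0-\eta,t_0+\eta)\times B(x_0,r)$.
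\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

Fix $\psi,\chi,\e$. Under Assumption \ref{A2}, the events $\Omega_L$ increase to an event of probability one. Apply Lemma \ref{L-loc} and the Borel--Cantelli lemma for each integer $L$. We find that, almost surely, \eqref{loc} holds for all sufficiently large integers $\la$.

Let $G_0\Subset G_1\Subset G$ be balls with rational centers and radii, and use $(\psi_1,\chi_1)$ from Section \ref{S4}. Almost surely, \eqref{step} holds with $j=1$ for all large integers $\la$. Letting $\la\to\infty$, we see that $E(t;G_1)=0$ implies $E(s;G_0)=0$ for all $s\le t$. There are countably many such pairs of balls, so the first assertion follows.

Now let $n=1$. Take rational $x'<x''$ and rational $\e\in(0,1)$ with $[x'-5\e,x''+\e]\subset G$. Let $\chi$ be supported in this interval and equal to $1$ on $[x'-4\e,x'']$. Let $\psi(x)=x-x'$, so that $\varsigma=1$. Consider a path and times $s,t$ with
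\[
\Sigma(t)\cap[x'',x''+\e]=\emptyset,\qquad t-s\ge x''-x'+4\e .
\]
By the first assertion, $u$ vanishes on $[x'',x''+\e]$ at all earlier times. Hence
\[
\max_{[s,t]}S_\chi\le C(\omega)e^{-4\e\la},\qquad S(t)\le C(\omega)\la e^{\la(x''-x')} .
\]
By \eqref{loc}, $S(s)\le C(\omega)\la e^{-2\e\la}\to0$. Since $\theta\chi\ge1$ on $[x',x'']$, we get $\Sigma(s)\cap(x',x'')=\emptyset$.

Varying $x',x'',\e$, we conclude that almost surely $x\in G\setminus\Sigma(t)$ implies $\Sigma(s)\cap(x-(t-s),x]=\emptyset$. Reflection gives the same statement to the right of $x$. Since $\Sigma(t)$ is closed in $G$, the second assertion follows. \qed

\section{Proof of Theorem \ref{T3}}\label{S6}

Put $y=ct-x_1$. We glue exact solutions $u_k$, $k\ge k_0$, of
\begin{equation}\label{free}
du_t-\Delta u\,dt=u_t\,dW(t).
\end{equation}
The solution $u_k$ is used on the slab $I_k=I(k-\frac14,k+\frac54)$, where
\[
I(\alpha,\alpha')=\{(t,x)\mid y>0,\ \alpha\le1/y\le\alpha'\}.
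\]
The integer $k_0$ is large. Unless indicated otherwise, constants depend only on $c$ and $T$.

\medskip
\emph{Step 1: exponential solutions.} For $z\in\mathbb C$, let $P,Q$ solve
\[
dP=z(Q-P)\,dt,\qquad dQ=z(P-Q)\,dt+Q\,dW,\qquad P(0)=Q(0)=1 .
\]
The pair $(P,e^{-W+t/2}Q)$ solves a linear ordinary differential equation along each path. So $P$ and $Q$ are entire in $z$. It\^o's formula gives
\begin{align*}
d(|P|^2+|Q|^2)&=\big(-2\Re z\,|P-Q|^2+|Q|^2\big)dt+2|Q|^2dW,\\
d\Re(P\bar Q)&=\Re z\,|P-Q|^2dt+\Re(P\bar Q)\,dW .
\end{align*}
Use the Burkholder--Davis--Gundy and Gronwall inequalities in the first identity, and variation of constants in the second. We obtain
\begin{equation}\label{PQ}
\sup_{\Re z\ge-1}\dbE\max_{[0,T]}(|P|+|Q|)^{16}<\infty,\qquad
\Re(P\bar Q)\ge e^{W(t)-t/2}\quad\text{if }\Re z\ge0 .
\end{equation}

Let $\eta_k=k^{7/2}$ and $\xi_k=k^8$. For complex $\eta$ near the disc $D_k=\{|\eta-\eta_k|\le\eta_k\}$, put
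\[
\nu=(\xi_k^2-\eta^2)^{1/2}=\xi_k+O(1/k),\qquad z=c\eta+i\nu,\qquad
\Theta=\nu(t-cx_1)+\sqrt{1-c^2}\,\xi_kx_2 .
\]
Then $\Re z\ge-1$ on $D_k$, and $(\eta+ic\nu)^2-(1-c^2)\xi_k^2=z^2$. Consequently $e^{\eta y+i\Theta}P$ solves \eqref{free}, and its time derivative is $ze^{\eta y+i\Theta}Q$.

With $y_k=y-\frac1{k+2}$, define
\[
u_k=A_k\Re\,\partial_\eta^k\big(e^{\eta y_k+i\Theta}P\big)\Big|_{\eta=\eta_k},\qquad
\varphi_k(y)=\log A_k+k\log y_k+\eta_ky_k\quad(y_k>0).
\]
The positive constants $A_k$ are determined by $A_{k_0}=1$ and $\varphi_k(1/k)=\varphi_{k-1}(1/k)$. By Cauchy's formula and the stochastic Fubini theorem, $u_k$ solves \eqref{free}. It is real analytic in $x$ and has deterministic initial data.

\medskip
\emph{Step 2: a stopping time.} Extend $W$ by $0$ to negative times. Let $T_*$ be the infimum of the times $t\in[0,T]$ at which one of the inequalities
\begin{equation}\label{good}
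\frac1{2\pi\eta_k}\int_{\partial D_k}(|P|+|Q|)\,|d\eta|\le k^{1/8},\quad
e^{W(t)-t/2}\ge k^{-1/8},\quad
\max_{0\le r\le k^{-12}}|W(t)-W(t-r)|\le k^{-4}
\end{equation}
fails for some $k\ge k_0$. Set $T_*=T$ if there is no such time. By \eqref{PQ}, for a given $k$ the first inequality fails somewhere on $[0,T]$ with probability $O(k^{-2})$. Brownian paths are bounded and $\frac25$-H\"older on $[0,T]$. Hence $\dbP(T_*=T)\ge1-\e$ for large $k_0$. Until the last step we work on $[0,T_*]$, where \eqref{good} holds.

\medskip
\emph{Step 3: the size of $u_k$.} On $I_k$, the quantity $y_k$ is comparable to $k^{-2}$, and $|e^{i\Theta}|\le C$ for $\eta\in D_k$. Let $\Psi$ be holomorphic near $D_k$, and let $m_\Psi$ be the mean of $|\Psi|$ over $\partial D_k$. Leibniz's rule and Cauchy's estimates give
\[
\Big|y_k^{-k}e^{-\eta_ky_k}\,\partial_\eta^k(e^{\eta y_k}\Psi)(\eta_k)-\Psi(\eta_k)\Big|
\le m_\Psi\sum_{l\ge1}\Big(\frac{k}{y_k\eta_k}\Big)^l\le Ck^{-1/2}m_\Psi .
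\]
Let $P_k,Q_k$ be the values of $e^{i\Theta}P$ and $e^{i\Theta}Q$ at $\eta=\eta_k$, where $\Theta$ is real. By the mean value property, $|P_k|+|Q_k|\le k^{1/8}$. Since $z/\xi_k=i+O(k^{-9/2})$, on $I_k$ we have
\begin{equation}\label{upper}
\begin{gathered}
u_k=e^{\varphi_k}\big(\Re P_k+O(k^{-3/8})\big),\qquad
\partial_tu_k=\xi_ke^{\varphi_k}\big(-\Im Q_k+O(k^{-3/8})\big),\\
|u_k|\le Cke^{\varphi_k},\qquad|\partial_tu_k|+|\nabla u_k|\le Ck^9e^{\varphi_k}.
\end{gathered}
\end{equation}
At $\eta=\eta_k$ we have $\Re z\ge0$. So \eqref{PQ} and \eqref{good} give
\[
k^{-1/8}\le\Re P_k\Re Q_k+\Im P_k\Im Q_k\le k^{1/8}\big(|\Re P_k|+|\Im Q_k|\big).
\]
It follows that
\begin{equation}\label{lower}
|u_k|+|\partial_tu_k|\ge\tfrac12k^{-1/4}e^{\varphi_k}\qquad\text{on }I_k .
\end{equation}

Next we compare consecutive amplitudes. Let $k>k_0$ and $\sigma=1/y\in[k-\frac14,k+\frac14]$. Then
\begin{align*}
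\varphi_{k-1}'-\varphi_k'&=\frac{(k-1)(k+1)\sigma}{k+1-\sigma}-\frac{k(k+2)\sigma}{k+2-\sigma}+\eta_{k-1}-\eta_k\\
&=\frac{k^3}{(k+1-\sigma)(k+2-\sigma)}+O(k^{5/2})\ge\frac{k^3}3 .
\end{align*}
Put $J_k^-=I(k-\frac14,k-\frac18)$ and $J_k^+=I(k+\frac18,k+\frac14)$. Integrating from $y=1/k$, we get
\begin{equation}\label{gap}
\varphi_{k-1}-\varphi_k\ge k/30\ \text{ on }J_k^-,\qquad\varphi_k-\varphi_{k-1}\ge k/30\ \text{ on }J_k^+ .
\end{equation}
Moreover $\varphi_k'\ge\eta_k$, so $\varphi_{k+1}(\frac1{k+1})\le\varphi_k(\frac1k)-\frac{\eta_k}{k(k+1)}$. Monotonicity and \eqref{gap} also give $\varphi_k\le\varphi_{k-1}(\frac1{k-1})$ on $I_k$. Therefore
\begin{equation}\label{decay}
\varphi_k\le C(k_0)-k^2\qquad\text{on }I_k .
\end{equation}

\medskip
\emph{Step 4: cutoffs that preserve the noise.} For $c>0$, a cutoff depending only on $y$ would change the diffusion term. We let it move along a random curve instead. Put
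\[
W_k(t)=k^{12}\int_{t-k^{-12}}^tW(r)\,dr,\qquad\gamma_k(t)=c\int_0^te^{W(r)-W_k(r)}\,dr .
\]
By \eqref{good}, $|\gamma_k-ct|\le Ck^{-4}$, $|\gamma_k'|\le2$ and $|W_k'|\le k^8$. Also
\begin{equation}\label{gam}
d\gamma_k'=(\tfrac12-W_k')\gamma_k'\,dt+\gamma_k'\,dW .
\end{equation}
Fix a smooth $0\le\zeta\le1$, supported in $[-\frac15,\frac65]$ and equal to $1$ on $[-\frac16,\frac76]$. Let $\zeta_k(r)=\zeta(1/r-k)$ for $r>0$, and $\zeta_k(r)=0$ for $r\le0$. For $k=k_0$ only, redefine $\zeta_{k_0}(r)=1$ for $r\ge1/k_0$. Set $\chi_k(t,x)=\zeta_k(\gamma_k(t)-x_1)$.

For $k>k_0$, the function $\chi_k$ is supported in $I_k$ and equals $1$ on $I(k-\frac18,k+\frac98)$. All the $\chi_k$ are locally constant outside the slabs $J_l^\pm$, $l>k_0$. By \eqref{free} and \eqref{gam},
\[
d(\chi_ku_k)_t-\Delta(\chi_ku_k)\,dt=F_k\,dt+(\chi_ku_k)_t\,dW,
\]
where
\[
F_k=\big[(\gamma_k'^2-1)\zeta_k''+(\tfrac12-W_k')\gamma_k'\zeta_k'\big]u_k+2\zeta_k'\big(\gamma_k'\partial_tu_k+\partial_{x_1}u_k\big).
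\]
The function $F_k$ is supported in $J_k^-\cup J_{k+1}^+$, and only in $J_{k_0+1}^+$ if $k=k_0$. Since $\zeta_k'=O(k^2)$ and $\zeta_k''=O(k^4)$, \eqref{upper} gives $|F_k|\le Ck^{11}e^{\varphi_k}$.

\medskip
\emph{Step 5: conclusion.} On $[0,T_*]$, let $u=\sum_{k\ge k_0}\chi_ku_k$ and $F=\sum_{k\ge k_0}F_k$. By \eqref{upper} and \eqref{decay}, the series for $u,u_t,\nabla u,F$ converge locally uniformly, with deterministic bounds. Hence $du_t-\Delta u\,dt=F\,dt+u_t\,dW$, and $u=u_t=0$ for $y\le0$.

On $J_k^-$ we have $u=u_{k-1}+\chi_ku_k$ and $F=F_k$. On $J_k^+$ we have $u=u_k+\chi_{k-1}u_{k-1}$ and $F=F_{k-1}$. By \eqref{upper}--\eqref{gap}, on both slabs
\[
(u,u_t)\ne(0,0),\qquad|F|\le Ck^{12}e^{-k/30}\big(|u|+|u_t|\big).
\]
Define $(a_1,a_3)=F\,(u_t,u)/(u_t^2+u^2)$ on these slabs for $t\le T_*$, and $(a_1,a_3)=0$ elsewhere. For large $k_0$ we have $|a_1|+|a_3|\le\e$. After $T_*$, continue $u$ as the solution of \eqref{free} with data $(u,u_t)(T_*)$. This solution exists by the usual $H^1\times L^2$ theory \cite{LZ21}, a partition of unity and Lemma \ref{L-fs}. Then $u$ solves \eqref{ceq} on $[0,T]$.

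It remains to identify the support for $t\le T_*$. The pair $(u,u_t)(t)$ has no zero on the closed slabs $J_k^\pm$. On each remaining component of $\{y>0\}$, it is real analytic in $x$ and nonzero near the boundary. So it vanishes on no open subset of $\{y>0\}$, and $\Sigma(t)=\{x_1\le ct\}$. \qed

\section{Proof of Theorem \ref{T4}}\label{S7}

\emph{Sufficiency.} The case $\tau>0$ is Corollary \ref{C1}.

Let $\tau<-|\xi|$, and choose $\delta>0$ with $(1+\delta)|\xi|<|\tau|$. For small $\eta>0$, the set $\{t_0-\eta\}\times\overline{B(x_0,(1+\delta)\eta)}$ lies in $Q_0\cap\{\rho>0\}$. Lemma \ref{L-fs} gives the conclusion.

Let $n=1$ and $-|\xi|<\tau\le0$. Choose $c\in(-1,1)$ with $\tau+c\xi>0$. For small $\eta>0$, the point $(t_0+\eta,x_0+c\eta)$ lies in $Q_0\cap\{\rho>0\}$. By Theorem \ref{T2}, almost every path that vanishes near this point vanishes in its open backward light cone. That cone contains $(t_0,x_0)$.

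\medskip
\emph{Necessity.} Let $-|\xi|\le\tau\le0$. After a rotation and a normalization of $\rho$, we may assume that $(\tau,\xi)=(-c,e_1)$ with $c\in[0,1]$. Take $\rho=x_1-ct$. If $n\ge2$ and $c<1$, Theorem \ref{T3} disproves the pathwise UCP.

If $c=1$, solve \eqref{free} on $\R$ with deterministic data such that $\Sigma(0)=[-1,0]$. By Theorem \ref{T2} and Lemma \ref{L-fs}, almost surely $t\in\Sigma(t)\subset(-\infty,t]$ for all $t$. Viewed as a function of $(t,x_1)$, this solution is a counterexample in every dimension. \qed

\begin{appendices}

\section{Nonuniqueness for degenerate velocity noise}\label{AppA}

For $g\in C^2(\R)$, put
\[
u(t,x)=(x_1-t)_+^2\exp\int_0^tg(W(s))\,ds .
\]
Its support $\Sigma(t)=\{x_1\ge t\}$ shrinks. With $g$ and its derivatives evaluated at $W(t)$, It\^o's formula gives
\[
du_t-\Delta u\,dt=\big(-2g\,\partial_{x_1}u+(g^2+\tfrac12g'')u\big)dt+g'u\,dW .
\]
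For $g(r)=r$, this is \eqref{eq} with $b_1=0$ and $b_2=1$.

Now take $g=\sin$, $T=1/2$ and $G=B(0,1/2)$. Then $g'u=b_1u_t$ with
\[
b_1=-\frac{(x_1-t)\cos W}{2-(x_1-t)\sin W}.
\]
So $u$ solves \eqref{eq} with uniformly bounded coefficients, $b_2=0$, and $b_1\ne0$ almost everywhere.

\section{Pathwise finite speed of propagation}

The following is a local form of the standard energy argument; compare \cite[Proposition B.1]{LL}.

\begin{lemma}\label{L-fs}
Let the coefficients of \eqref{eq} be uniformly bounded, let $s\in[0,T)$, and let $B(x_0,r)\Subset G$. Almost surely, if $\Sigma(s)\cap B(x_0,r)=\emptyset$, then $\Sigma(t)\cap B(x_0,r-t+s)=\emptyset$ for all $t\in[s,T]$ with $t<s+r$.
\end{lemma}

\begin{proof}
For $t\ge s$, let
\[
\mathcal E(t)=\int\big(r-t+s-|x-x_0|\big)_+\big(u^2+u_t^2+|\nabla u|^2\big)\,dx .
\]
Apply It\^o's formula after mollifying in $x$, and use $2|u_t||\nabla u|\le u_t^2+|\nabla u|^2$ for the flux term. This gives $d\mathcal E\le C\mathcal E\,dt+dM$ with a local martingale $M$. Hence $\mathbf 1_{\{\mathcal E(s)=0\}}e^{-Ct}\mathcal E(t)$ is a continuous nonnegative local supermartingale starting from zero. It therefore vanishes identically.
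\end{proof}

\end{appendices}

\end{document}
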